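\documentclass{article}
\usepackage[letterpaper, portrait, margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\AAA}{\mathbb A}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcx}{\mathcal X}
\newcommand{\mcy}{\mathcal Y}
\newcommand{\mce}{\mathcal E}
\newcommand{\bd}{\mathbf d}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mat}{\operatorname{Mat}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{problem}[definition]{Problem}

\title{Unirationality of Intersections of Quadrics and of Sextic Hypersurfaces}
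\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A classical construction shows that a general intersection of $r$ quadrics in $\PP^N$ is unirational once $N$ is about $r^2/2$. We show that $N \geq \frac{\sqrt5-1}{4}r^2+2r$ suffices, and we lower the classical bound for every $r \geq 5$. For example, a general intersection of five quadrics in $\PP^{13}$ is unirational. We also show that a general sextic hypersurface in $\PP^N$ is unirational for $N \geq 82$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:Introduction}

This paper concerns a problem that goes back to Morin and Predonzan.

\begin{problem}\label{prob:main} \textbf{(Unirationality Thresholds)}\\
Given a multi-degree $\bd=(d_1,\dotsc,d_c)$, find the least integer $\nu(\bd)$ such that a general complex complete intersection of multi-degree $\bd$ in $\PP^N$ is unirational for all $N \geq \nu(\bd)$.
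\end{problem}

Write $2^r$ for the multi-degree of an intersection of $r$ quadrics. The classical construction in this case starts from an $(r-2)$-plane on the variety. Counting the conditions for such a plane to exist gives
\begin{equation}\label{eqn:classical}
\nu(2^r) \leq F(r) := \left\lceil \frac{r^2}{2} \right\rceil + r - 2 \qquad (r \geq 3).
\end{equation}
To our knowledge, this bound has not been improved. We show that a much smaller linear space is enough, and we obtain a new bounding function $G(r)$.

\begin{theorem}\label{thm:main quadrics} \textbf{(Intersections of Quadrics)}\\
Let $r \geq 3$, and let $G(r)$ be the function of Definition \ref{def:G}.
\begin{enumerate}
\item For $N \geq G(r)$, a general intersection of $r$ quadrics in $\PP^N$ is unirational.
\item We have
\[
\frac{\sqrt5-1}{4}\,r^2 \leq G(r) \leq \frac{\sqrt5-1}{4}\,r^2+2r .
\]
\item We have $G(r)=F(r)$ for $r=3,4$ and $G(r)<F(r)$ for all $r \geq 5$. Moreover,
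\[
\lim_{r \to \infty} \frac{F(r)}{G(r)} = \frac{1+\sqrt5}{2}.
\]
\end{enumerate}
\end{theorem}

Part 1 is Theorem \ref{thm:bound quadrics}, and parts 2 and 3 are Theorem \ref{thm:comparison}. For $r=5,6,7,8$, the bounds $16, 22, 30, 38$ are replaced by $13, 18, 23, 28$.

The idea is to fibre an intersection of $r$ quadrics that contains a $(k-1)$-plane by intersections of $r-k$ quadrics. The fibres need not contain a linear space over their field of definition. They do acquire a point over a rational cover of the base, and one point is enough to repeat the construction with $k=1$. A large $k$ makes the first plane expensive, and a small $k$ makes the iteration expensive. The two costs balance when $r/k$ is the golden ratio.

Our second result concerns hypersurfaces.

\begin{theorem}\label{thm:main sextics} \textbf{(Sextic Hypersurfaces)}\\
For $N \geq 82$, a general hypersurface of degree $6$ in $\PP^N$ is unirational.
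\end{theorem}

The best previous bound known to us is $\nu(6) \leq 160$, from \cite{Cheng2025}. That construction uses a $6$-plane, which a general sextic contains only when $N \geq 138$. Ours uses a $5$-plane. By a theorem of Hotchkiss \cite{Hotchkiss2026}, a very general sextic is not stably rational, so the conclusion cannot be strengthened in that direction.

Both theorems are upper bounds only. We do not determine $\nu(2^r)$ or $\nu(6)$, and we do not know whether $\nu(2^r)$ grows more slowly than $r^2$.

\paragraph{Historical Remarks}
The finiteness of $\nu(\bd)$ is due to Morin \cite{Morin1940} for hypersurfaces and to Predonzan \cite{Predonzan1949} in general. Modern and effective versions are in \cite{Ramero1990,ParanjapeSrinivas1992,Cheng2025}, and versions for all smooth hypersurfaces are in \cite{HarrisMazurPandharipande1998,BeheshtiRiedl2021}.

The construction behind (\ref{eqn:classical}) turns the variety into a quadric bundle over $\PP^{r-1}$ and uses the exceptional divisor over the $(r-2)$-plane as a rational multisection. See \cite{Roth1955} for the classical literature, \cite{Beauville1977} for three quadrics containing a line, and \cite{CTSSD1987} for two quadrics with a rational point. This construction is the case $s=1$ of Proposition \ref{prop:reduction}, and we use the same multisection.

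For sextics, we begin with two steps of Cheng's construction with highly tangent lines \cite{Cheng2025}. We then depart from it in two ways. We prove dominance for the two steps together rather than for each one, and we parametrize the remaining variety using points that lie off the given linear space.

\paragraph{Outline of the Paper}
Section \ref{sec:families} sets up the families we work with. Section \ref{sec:bounds} proves the new bounds, first for quadrics and then for sextics. Section \ref{sec:comparison} compares $G(r)$ with $F(r)$. Appendix \ref{app:table} tabulates both functions, and Appendix \ref{app:chern} contains a Chern class computation needed for sextics.

\paragraph{Conventions}
\begin{enumerate}
\item Varieties are complex, and all fields contain $\CC$.
\item $\PP V$ is the space of lines in a vector space $V$. We use the same letter for a point of $\PP V$ and a vector representing it. A $j$-plane is a linear subvariety of dimension $j$.
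\item $\VV(f)$ is the projective zero locus of a tuple of forms $f$.
\item We denote a form and its symmetric multilinear form by the same letter. Thus $C(x)=C(x,x,x)$ for a cubic $C$.
\end{enumerate}

\section{Unirational Families}\label{sec:families}

\subsection{Unirational Maps}

\begin{definition}\label{def:unirational map} \textbf{(Unirational Maps)}\\
A dominant rational map $Y \dashrightarrow B$ of irreducible varieties is \textbf{unirational} if $\CC(Y)$ embeds over $\CC(B)$ into a purely transcendental extension $\CC(B)(t_1,\dotsc,t_e)$.
\end{definition}

\begin{remark}\label{rem:formal} \textbf{(Formal Properties)}\\
We use the following facts without further comment.
\begin{enumerate}
\item A composition of unirational maps is unirational.
\item If $Z \dashrightarrow Y$ is dominant and the composition $Z \dashrightarrow Y \dashrightarrow B$ is unirational, then so is $Y \dashrightarrow B$.
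\item The generic fibre of a unirational morphism is geometrically integral, and it stays unirational after any extension of the base field.
\end{enumerate}
\end{remark}

\subsection{Good Triples}

\begin{definition}\label{def:good} \textbf{(Good Triples)}\\
Fix $\bd=(d_1,\dotsc,d_c)$ and integers $1 \leq k<m$. Let $V=\CC^m$ and $\Lambda=\langle e_1,\dotsc,e_k \rangle$. Let $\mch$ be the vector space of tuples of forms of degrees $\bd$ on $V$ that vanish on $\Lambda$, and set
\[
\mcx = \{ (f,x) \in \mch \times (\PP V \setminus \PP\Lambda) \mid f(x)=0 \}.
\]
This is a vector bundle over $\PP V \setminus \PP\Lambda$, so it is irreducible. If $m>k+c$, then every component of $\VV(f)$ has dimension at least $k$. In that case, the fibre of $\mcx$ over any $f \in \mch$ is non-empty and dense in $\VV(f)$.

We call the triple $(\bd;k,m)$ \textbf{good} if $m>k+c$ and $\mcx \to \mch$ is unirational.
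\end{definition}

To apply goodness to the fibres of a construction, we must recognize when those fibres are generic.

\begin{definition}\label{def:generic} \textbf{(Generic Tuples)}\\
Let $K_0 \subseteq K$ be fields and let $\Lambda' \subseteq V'$ be $K_0$-vector spaces. Choose a basis of $V'$ containing a basis of $\Lambda'$. Let $f$ be a tuple of forms on $V' \otimes K$ that vanish on $\Lambda'$. We say that $f$ is \textbf{generic over $K_0$ among tuples vanishing on $\Lambda'$} if its coefficients at the monomials that vanish on $\Lambda'$ are algebraically independent over $K_0$. This does not depend on the basis.
\end{definition}

\begin{lemma}\label{lem:restriction} \textbf{(Restriction Lemma)}\\
Let $(\bd;k,m)$ be good. In the setting of Definition \ref{def:generic}, let $f$ have degrees $\bd$ and be generic over $K_0$ among tuples vanishing on $\Lambda'$. Let $U \subseteq V'$ be a $K_0$-subspace with $\dim U=m$ and $\dim(U \cap \Lambda')=k$. Then the $K$-scheme
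\[
(\VV(f) \cap \PP U) \setminus \PP\Lambda'
\]
is integral and unirational over $K$.
\end{lemma}

\begin{proof}
Choose a basis of $V'$ containing bases of $U \cap \Lambda'$, of $U$ and of $\Lambda'$. The coefficients of $f|_U$ at the monomials that vanish on $U \cap \Lambda'$ are among the algebraically independent coefficients of $f$. They therefore define an embedding $\CC(\mch) \hookrightarrow K$. The scheme in question is the base change of the generic fibre of $\mcx \to \mch$ along this embedding.
\end{proof}

The linear space from which we start is supplied by a theorem of Debarre and Manivel.

\begin{theorem}\label{thm:DM} \textbf{(Theorem 2.1 of \cite{DebarreManivel1998}, in part)}\\
Suppose that all $d_i \geq 2$ and that
\begin{equation}\label{eqn:DM}
k(m-k) \geq \sum_{i=1}^c \binom{k+d_i-1}{d_i} \qquad \text{and} \qquad m \geq 2k+c-1 .
\end{equation}
Then a general tuple of forms of degrees $\bd$ on $\CC^m$ vanishes on some subspace of dimension $k$.
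\end{theorem}

\begin{lemma}\label{lem:general} \textbf{(From Good Triples to General Members)}\\
If $(\bd;k,m)$ is good and satisfies (\ref{eqn:DM}), then a general complete intersection of multi-degree $\bd$ in $\PP^{m-1}$ is unirational.
\end{lemma}

\begin{proof}
There is a dominant rational map $\mch \times \AAA^e \dashrightarrow \mcx$ over $\mch$. For $f$ in a dense open subset $\mch^\circ \subseteq \mch$, it restricts to a dominant rational map $\AAA^e \dashrightarrow \VV(f)$. By Theorem \ref{thm:DM}, the $\GL(V)$-translates of $\mch^\circ$ form a dense constructible subset of the space of all tuples.
\end{proof}

\section{New Upper Bounds on $\nu(\bd)$}\label{sec:bounds}

\subsection{A Fibration by Intersections of Fewer Quadrics}

\begin{prop}\label{prop:reduction} \textbf{(Reduction Step)}\\
Let $k,s \geq 1$ and $r=k+s$. If $(2^s;1,m')$ is good, then $(2^r;k,\,k+ks+m')$ is good.
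\end{prop}

\begin{proof}
Write $V=\Lambda \oplus V'$, where $\dim V'=ks+m'$. Since $m' \geq s+2$, we have $\dim V'>r$. In particular, $\dim V>k+r$, as Definition \ref{def:good} requires.

A member of $\mch$ has the form
\[
Q(t,u)=L(u)\,t+q(u), \qquad t \in \Lambda,\ u \in V',
\]
where $L$ is an arbitrary $r \times k$ matrix of linear forms on $V'$ and $q$ is an arbitrary column of $r$ quadrics on $V'$. Let $L',q'$ denote the first $k$ rows, and let $L'',q''$ denote the last $s$ rows.

\paragraph{Step 1: The fibration.}
Let $B=\mch \times \Mat_{s \times k}(\CC)$. For $(Q,A) \in B$, set
\[
M=L''-AL', \qquad g=q''-Aq'.
\]
Thus $M$ consists of $ks$ linear forms and $g$ consists of $s$ quadrics. Since $L''$ and $q''$ can be recovered from these formulas, the coefficients of $(L',q',M,g,A)$ form a system of coordinates on the affine space $B$. Define
\[
\mcy=\{ (Q,A,u) \in B \times \PP V' \mid M(u)=0,\ g(u)=0 \}.
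\]
In the new coordinates, $\mcy$ is a vector bundle over $\PP V'$, so it is irreducible. Every fibre of $\mcy \to B$ has dimension at least $m'-1-s \geq 1$.

We claim that $\mcx$ and $\mcy$ are birational over $\mch$. The condition $\det L'(u) \neq 0$ defines a non-empty open subset of each. Given a point $(Q,[t:u])$ of this subset of $\mcx$, we have $t=-L'(u)^{-1}q'(u)$. Setting $A=L''(u)L'(u)^{-1}$ gives $M(u)=0$ and
\[
g(u)=q''(u)+L''(u)\,t=0.
\]
Conversely, on the open subset of $\mcy$, the equation $M(u)=0$ forces this value of $A$, and the same formula for $t$ gives a point of $\mcx$. So it suffices to show that $\mcy \to \mch$ is unirational.

\paragraph{Step 2: A rational multisection.}
Define
\begin{align*}
I &= \{ (Q,A,u,p) \in \mcy \times \PP\Lambda \mid L'(u)\,p=0 \},\\
E &= \{ (Q,u,p) \in \mch \times \PP V' \times \PP\Lambda \mid L(u)\,p=0 \}.
\end{align*}
Both are vector bundles over $\PP V' \times \PP\Lambda$, so both are irreducible. The map $I \to B$ is surjective, because a fibre of $\mcy \to B$ is projective of positive dimension and so meets the locus $\det L'(u)=0$.

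On $I$ we have $L''(u)p=AL'(u)p=0$, so forgetting $A$ defines a map $I \to E$. This map is birational. To see this, restrict to the non-empty open subsets on which the $k \times (k+1)$ matrix $[L'(u) \mid q'(u)]$ has rank $k$. At such a point of $E$, the kernel of this matrix is spanned by $(p,0)$, which is also killed by $[L''(u) \mid q''(u)]$. Hence there is exactly one matrix $A$ with
\[
[L''(u) \mid q''(u)]=A\,[L'(u) \mid q'(u)].
\]
This equation says precisely that $M(u)=0$ and $g(u)=0$.

Each fibre of $E \to \mch \times \PP\Lambda$ is cut out of $\PP V'$ by $r<\dim V'$ linear equations. Thus $E \to \mch$ is unirational, and so is $I \to \mch$.

\paragraph{Step 3: The fibre over the multisection.}
Let $K=\CC(I)$, and let $Y_K$ be the fibre of $\mcy$ over $\operatorname{Spec} K \to B$. It has the tautological $K$-point $u$. Let $K_0 \subseteq K$ be generated by the coordinates of $u$ and the coefficients of $M$.

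In the coordinates of Step 1, the only conditions that $I$ imposes on $M$ and $g$ are $M(u)=0$ and $g(u)=0$. Therefore the $ks$ entries of $M$ are linearly independent, and they cut out a $K_0$-subspace $U$ of dimension $m'$ containing $u$. Likewise, $g$ is generic over $K_0$ among tuples vanishing on $\langle u \rangle$. Since $(2^s;1,m')$ is good, Lemma \ref{lem:restriction} shows that $Y_K \setminus \{u\}$ is integral and unirational over $K$.

As $I \to B$ is dominant, $Y_K$ is a base change of the generic fibre of $\mcy \to B$. So $\CC(\mcy)$ embeds over $\CC(B)$ into a purely transcendental extension of $K$. By Step 2, that field embeds over $\CC(\mch)$ into a purely transcendental extension of $\CC(\mch)$.
\end{proof}

\subsection{New Bounds for Intersections of Quadrics}

\begin{theorem}\label{thm:good quadrics} \textbf{(Quadrics Containing a $(k-1)$-Plane)}\\
Suppose that $1 \leq k<r$ or that $k=r=1$. Then $(2^r;k,m)$ is good whenever
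\[
m \geq \binom{r+1}{2}-\binom{k}{2}+2.
\]
\end{theorem}

\begin{proof}
We first take $k=1$ and use induction on $r$. When $r=1$ and $m \geq 3$, the equation $L(u)t+q(u)=0$ can be solved for $t$, so $\mcx$ is birational to $\mch \times \PP^{m-2}$ over $\mch$. When $r \geq 2$, we have $m-r \geq \binom{r}{2}+2$, and we apply Proposition \ref{prop:reduction} with $s=r-1$ and $m'=m-r$.

For general $k$, put $s=r-k$. We have
\[
\binom{r+1}{2}-\binom{k}{2}=k+ks+\binom{s+1}{2}.
\]
So $(2^s;1,m-k-ks)$ is good by the first case, and Proposition \ref{prop:reduction} applies once more.
\end{proof}

\begin{definition}\label{def:G} \textbf{(The Function $G(r)$)}\\
For $r \geq 3$ and $1 \leq k \leq r-1$, set
\[
\lambda(r,k)=k-1+\left\lceil \frac{r(k+1)}{2} \right\rceil, \qquad
\mu(r,k)=\binom{r+1}{2}-\binom{k}{2}+1,
\]
and define
\[
G(r)=\min_{1 \leq k \leq r-1} \max\{ \lambda(r,k),\ \mu(r,k) \}.
\]
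\end{definition}

\begin{theorem}\label{thm:bound quadrics} \textbf{(Upper Bound on $\nu(2^r)$)}\\
For every $r \geq 3$, we have $\nu(2^r) \leq G(r)$.
\end{theorem}

\begin{proof}
Let $N \geq G(r)$, put $m=N+1$, and choose $k$ attaining the minimum. Since $N \geq \mu(r,k)$, the triple $(2^r;k,m)$ is good by Theorem \ref{thm:good quadrics}. Since $N \geq \lambda(r,k)$, we have
\[
m-k \geq \frac{r(k+1)}{2} \geq k+r-1,
\]
which gives both inequalities in (\ref{eqn:DM}). Now apply Lemma \ref{lem:general}.
\end{proof}

\begin{example} \textbf{(Five Quadrics in $\PP^{13}$)}\\
A general intersection of five quadrics in $\PP^{13}$ is an eightfold that contains planes but no $3$-plane. Taking $k=3$ makes it birational to a fibration over $\AAA^6$ whose fibres are intersections of two quadrics in $\PP^4$. These surfaces acquire a point over a rational cover of $\AAA^6$, and they then become unirational.
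\end{example}

\subsection{Three Quadrics and a Cubic}

The argument for sextics will reduce to the following statement.

\begin{prop}\label{prop:2223} \textbf{(Multi-Degree $(2,2,2,3)$ with a $3$-Plane)}\\
The triple $((2,2,2,3);4,m)$ is good for $m \geq 21$.
\end{prop}

\begin{proof}
Write a member of $\mch$ as $(Q,C)$, where $Q$ is a triple of quadrics and $C$ is a cubic. Let $\ell=\langle e_1,e_2 \rangle \subseteq \Lambda$. We will reach a general point $x$ by way of an auxiliary point $y$.

Let $I_1$ be the variety of triples $(Q,C,y)$ with $y \in \PP V \setminus \PP\Lambda$ and
\begin{align}
Q(e_1,y)=Q(e_2,y)=Q(y,y)=0, \qquad C(e_1,e_1,y)&=0, \label{eqn:I1a}\\
C(y,y,y)&=0. \label{eqn:I1b}
\end{align}
Let $I_2$ be the variety of quadruples $(Q,C,y,x)$ with $(Q,C,y) \in I_1$, $x \in \PP V \setminus \PP(\Lambda+\CC y)$ and
\begin{equation}\label{eqn:I2}
Q(y,x)=Q(x,x)=0, \qquad C(y,y,x)=C(x,x,x)=0.
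\end{equation}
In a basis of $V$ beginning with $e_1,\dotsc,e_4,y,x$, these equations set distinct coefficients of $(Q,C)$ equal to zero. So $I_1$ and $I_2$ are vector bundles over irreducible varieties, and they are irreducible. The same applies to the varieties $J_1$ and $J_2$ below.

\paragraph{Step 1: $I_1 \to \mch$ is unirational.}
Put $V'=\langle e_3,\dotsc,e_m \rangle$ and $\Lambda'=\langle e_3,e_4 \rangle$. The system (\ref{eqn:I1a}) is unchanged when we add a vector of $\ell$ to $y$. Let $J_1$ be the variety of $(Q,C,w)$ such that $w \in \PP V' \setminus \PP\Lambda'$ satisfies (\ref{eqn:I1a}). Projection from $\ell$ maps $I_1$ to $J_1$.

Consider the generic fibre of $J_1 \to \mch$. The seven linear equations in (\ref{eqn:I1a}) are independent and vanish on $\Lambda'$. They define a subspace $U \supseteq \Lambda'$ of $V'$ of dimension $m-9$, over the field $K_0$ generated by their coefficients. The triple $Q|_{V'}$ is generic over $K_0$ among triples vanishing on $\Lambda'$. Since $m-9 \geq 7$, the triple $(2^3;2,m-9)$ is good by Theorem \ref{thm:good quadrics}. So $J_1 \to \mch$ is unirational by Lemma \ref{lem:restriction}.

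The generic fibre of $I_1 \to J_1$ is the affine curve $C(w+ae_1+be_2)=0$. Since $C|_\ell=0$ and $C(e_1,e_1,w)=0$, its equation has the form
\[
a(\alpha+\beta b)+\gamma+\delta b+\epsilon b^2=0,
\]
with algebraically independent coefficients. This curve is rational, with parameter $b$.

\paragraph{Step 2: $I_2 \to I_1$ is unirational.}
We work over the open subset of $I_1$ on which the last coordinate of $y$ is non-zero, and we scale that coordinate to be $1$. Put $V''=\langle e_1,\dotsc,e_{m-1} \rangle$ and write $x=v+ay$ with $v \in V'' \setminus \Lambda$. Then (\ref{eqn:I2}) becomes
\begin{align}
Q(y,v)=Q(v,v)=0, \qquad C(y,y,v)&=0, \label{eqn:J2}\\
C(v,v,v)+3a\,C(y,v,v)&=0. \label{eqn:residual}
\end{align}
Let $J_2$ be the variety of $(Q,C,y,v)$ with $(Q,C,y)$ in this open subset and $v \in \PP V'' \setminus \PP\Lambda$ satisfying (\ref{eqn:J2}). The coefficient $C(y,v,v)$ does not vanish identically on $I_2$ or on $J_2$. So (\ref{eqn:residual}) determines $a$, and $I_2$ is birational to $J_2$ over $I_1$.

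Now let $K=\CC(I_1)$, and let $K_0$ be generated by the coordinates of $y$ and the coefficients of the four linear forms $Q(y,-)$ and $C(y,y,-)$ on $V''$. These forms are independent, so they define a $K_0$-subspace $U$ of dimension $m-5$. The three forms $Q(y,-)$ vanish on $\ell$ and are otherwise generic, so their common kernel in $\Lambda$ is $\ell$. The form $C(y,y,-)$ does not vanish on $\ell$. Hence $\dim(U \cap \Lambda)=1$.

The equations of $I_1$ impose no condition on $Q|_{V''}$, so this triple is generic over $K_0$ among triples vanishing on $\Lambda$. Since $m-5 \geq 8$, the triple $(2^3;1,m-5)$ is good by Theorem \ref{thm:good quadrics}. So $J_2 \to I_1$ is unirational by Lemma \ref{lem:restriction}.

\paragraph{Step 3: $I_2 \to \mcx$ is surjective.}
Fix $(Q,C,x) \in \mcx$. The conditions on $y$ in (\ref{eqn:I1a})--(\ref{eqn:I2}) are $10+1+4=15$ homogeneous equations. They define a cone in $V$ of dimension at least $m-15 \geq 6$. This cone contains a vector $y$ outside the five-dimensional space $\Lambda+\CC x$, and then $(Q,C,y,x) \in I_2$.

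\medskip
Thus $I_2 \to \mch$ is unirational and $I_2$ dominates $\mcx$, which proves the proposition.
\end{proof}

\subsection{A New Bound for Sextics}

We need one enumerative statement, which is proved in Appendix \ref{app:chern}. For a six-dimensional vector space $\Lambda$, let $\Fl$ be the variety of flags $S_1 \subset S_2 \subset \Lambda$ with $\dim S_i=i$. It is rational of dimension $9$.

\begin{lemma}\label{lem:flag} \textbf{(Flag Lemma)}\\
Let $\phi_2,\phi_3,\phi_4,\phi_5$ be forms on $\Lambda$ of degrees $2,3,4,5$. There is a flag in $\Fl$ such that their restrictions to the line $\PP S_2$ vanish at the point $\PP S_1$ to orders at least $1,1,3,4$, respectively.
\end{lemma}

\begin{theorem}\label{thm:good sextics} \textbf{(Sextics Containing a $5$-Plane)}\\
The triple $((6);6,m)$ is good for $m \geq 27$.
\end{theorem}

\begin{proof}
Given a flag $S \in \Fl$, choose a basis $p_0$ of $S_1$ and extend it to a basis $p_0,p_1$ of $S_2$. For $f \in \mch$ and $w \in V$, expand
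\[
f(w+tp_0+sp_1)=\sum_{a+b \leq 5} f_{ab}(w)\,t^as^b .
\]
Here $f_{ab}$ is a form of degree $6-a-b$ that vanishes on $\Lambda$. Consider the eight equations
\begin{equation}\label{eqn:eight}
f_{50}=f_{41}=f_{32}=f_{23}=0, \qquad f_{40}=f_{31}=f_{22}=0, \qquad f_{30}=0 .
\end{equation}
Four of them are linear, three are quadratic and one is cubic. Together, they say that
\begin{equation}\label{eqn:shape}
f(w+tp_0+sp_1)=h_0(s)+t\,h_1(s)+t^2\bigl(f_{20}(w)+s\,f_{21}(w)\bigr)
\end{equation}
for some polynomials $h_0$ and $h_1$. This shape is preserved by rescaling or translating $s$ and $t$, and by replacing $t$ with $t+cs$. So condition (\ref{eqn:eight}) depends only on $f$, on $S$ and on the class of $w$ in $\PP(V/S_2)$.

Define
\begin{align*}
P &= \{ (f,S,w) \mid w \in \PP(V/S_2) \setminus \PP(\Lambda/S_2) \text{ satisfies (\ref{eqn:eight})} \},\\
J &= \{ (f,S,x) \mid x \in \PP V \setminus \PP\Lambda \text{ satisfies (\ref{eqn:eight}) and } f_{20}(x)=f(x)=0 \}.
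\end{align*}
Once the flag and the point are fixed, these equations set distinct coefficients of $f$ equal to zero. So $P$ and $J$ are irreducible.

\paragraph{Step 1: $P \to \mch$ is unirational.}
Over $\CC(\Fl)$, choose a complement $\Lambda'$ of $S_2$ in $\Lambda$ and a complement $V' \supseteq \Lambda'$ of $S_2$ in $V$. At the generic point of $\mch \times \Fl$, the forms $f_{ab}|_{V'}$ form a tuple that is generic over $\CC(\Fl)$ among tuples vanishing on $\Lambda'$. Indeed, their coefficients are the coefficients of $f$ in a basis adapted to $V=S_2 \oplus V'$.

Let $K_0$ be generated over $\CC(\Fl)$ by the coefficients of the four linear forms in (\ref{eqn:eight}). These forms define a $K_0$-subspace of $V'$ of dimension $m-6$, and it contains the four-dimensional space $\Lambda'$. The other four forms in (\ref{eqn:eight}) are still generic over $K_0$. Since $m-6 \geq 21$, Proposition \ref{prop:2223} and Lemma \ref{lem:restriction} show that $P \to \mch \times \Fl$ is unirational. As $\Fl$ is rational, $P \to \mch$ is unirational.

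\paragraph{Step 2: $J \to P$ is birational.}
The points of $J$ over $(f,S,w)$ have the form $x=w+tp_0+sp_1$. By (\ref{eqn:shape}), they are the solutions of
\[
f_{20}(w)+s\,f_{21}(w)=0, \qquad h_0(s)+t\,h_1(s)=0.
\]
For fixed $S$ and $w$, the coefficients that appear in (\ref{eqn:shape}) are independent linear functions on the fibre of $P$. So at a general point of $P$, we have $f_{21}(w) \neq 0$, and $h_1$ does not vanish at the root of the first equation. There is then exactly one solution.

\paragraph{Step 3: $J \to \mcx$ is surjective.}
Fix $(f,x) \in \mcx$, and let $\phi_j$ be the homogeneous part of degree $j$ of the polynomial $v \mapsto f(x+v)$ on $\Lambda$. Then
\[
\phi_j(tp_0+sp_1)=\sum_{a+b=j} f_{ab}(x)\,t^as^b .
\]
For the flag $S$ given by Lemma \ref{lem:flag}, the coefficients
\[
f_{20}; \qquad f_{30}; \qquad f_{40},\ f_{31},\ f_{22}; \qquad f_{50},\ f_{41},\ f_{32},\ f_{23}
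\]
all vanish at $x$. So $(f,S,x) \in J$.

\medskip
Thus $J \to \mch$ is unirational and $J$ dominates $\mcx$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main sextics}]
Let $m=N+1 \geq 83$. Then $6(m-6) \geq 462=\binom{11}{6}$ and $m \geq 12$, so (\ref{eqn:DM}) holds with $k=6$. The result follows from Theorem \ref{thm:good sextics} and Lemma \ref{lem:general}.
\end{proof}

\section{Comparison with Prior Bounds}\label{sec:comparison}

\begin{theorem}\label{thm:comparison} \textbf{(Comparison of $G(r)$ with $F(r)$)}\\
Let $\theta=\frac{\sqrt5-1}{2}$ and $r \geq 3$.
\begin{enumerate}
\item We have $\frac{\theta}{2}r^2 \leq G(r) \leq \frac{\theta}{2}r^2+2r$. Consequently, $F(r)/G(r)$ tends to $1/\theta=\frac{1+\sqrt5}{2}$.
\item We have $G(r)=F(r)$ for $r=3,4$ and $G(r)<F(r)$ for $r \geq 5$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the identity $1-\theta^2=\theta$. If $k \geq \theta r$, then $\lambda(r,k) \geq rk/2 \geq \theta r^2/2$. If $k \leq \theta r$, then $\mu(r,k) \geq (r^2-k^2)/2 \geq \theta r^2/2$. This proves the lower bound.

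For the upper bound, take $k=\lceil \theta r \rceil$, which is at most $r-1$ because $r \geq 3$. Then
\begin{align*}
\lambda(r,k) &\leq \theta r+\frac{r(\theta r+2)}{2}+\frac12 = \frac{\theta}{2}r^2+(1+\theta)r+\frac12,\\
\mu(r,k) &\leq \frac{r^2+r-\theta r(\theta r-1)}{2}+1 = \frac{\theta}{2}r^2+\frac{1+\theta}{2}\,r+1.
\end{align*}
Both quantities are at most $\frac{\theta}{2}r^2+2r$.

For part 2, Definition \ref{def:G} gives $G(3)=6=F(3)$ and $G(4)=10=F(4)$. For $r \geq 5$, take $k=r-2$. Then $\lambda(r,r-2)<\lambda(r,r-1)=F(r)$. Also $\mu(r,r-2)=3r-2<F(r)$, because $r^2/2>2r$.
\end{proof}

\section{Appendices}

\subsection{Explicit Bounds on $\nu(2^r)$}\label{app:table}

The table lists a value of $k$ that attains the minimum in Definition \ref{def:G}. The corresponding construction starts from a $(k-1)$-plane.

\begin{center}
Table 1: Upper Bounds on $\nu(2^r)$\\[4pt]
\begin{tabular}{|c|c|c|c|c|c|}
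\hline
$r$ & $k$ & $\lambda(r,k)$ & $\mu(r,k)$ & $G(r)$ & $F(r)$\\
\hline
3 & 2 & 6 & 6 & 6 & 6\\
4 & 2 & 7 & 10 & 10 & 10\\
\hline
5 & 3 & 12 & 13 & 13 & 16\\
6 & 4 & 18 & 16 & 18 & 22\\
7 & 4 & 21 & 23 & 23 & 30\\
8 & 5 & 28 & 27 & 28 & 38\\
9 & 5 & 31 & 36 & 36 & 48\\
10 & 6 & 40 & 41 & 41 & 58\\
\hline
20 & 12 & 141 & 145 & 145 & 218\\
50 & 31 & 830 & 811 & 830 & 1298\\
100 & 62 & 3211 & 3160 & 3211 & 5098\\
\hline
\end{tabular}
\end{center}

\subsection{Proof of the Flag Lemma}\label{app:chern}

\begin{proof}[Proof of Lemma \ref{lem:flag}]
Regard $S_1 \subset S_2$ as the tautological bundles on $\Fl$, and put
\[
\xi=c_1(S_1^\vee), \qquad \eta=c_1\bigl((S_2/S_1)^\vee\bigr).
\]
Let $\mce_{j,e}$ be the quotient of $\Sym^j S_2^\vee$ by the subbundle of binary forms vanishing to order at least $e$ at $\PP S_1$. Filtering by the order of vanishing shows that its Chern roots are $(j-b)\xi+b\eta$ for $0 \leq b<e$. The forms $\phi_j$ define a section of the rank $9$ bundle
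\[
\mce=\mce_{2,1} \oplus \mce_{3,1} \oplus \mce_{4,3} \oplus \mce_{5,4},
\]
and we need this section to have a zero. It suffices to show that $c_9(\mce) \neq 0$.

The variety $\Fl$ is the $\PP^4$-bundle $\PP(\Lambda/S_1)$ over $\PP\Lambda=\PP^5$, with relative hyperplane class $\eta$. Hence $\xi^6=0$ and $\int \xi^5\eta^4=1$. The bundle $\Lambda/S_2$ has rank $4$ and total Chern class $(1-\xi)^{-1}(1-\eta)^{-1}$, so
\[
\sum_{i=0}^5 \xi^i\eta^{5-i}=0 .
\]
Multiplying by $\xi^4$ gives $\int \xi^4\eta^5=-1$.

The four Chern roots with $b=0$ have product $120\,\xi^4$. Therefore
\begin{align*}
c_9(\mce) &= 120\,\xi^4\,(3\xi+\eta)(2\xi+2\eta)(4\xi+\eta)(3\xi+2\eta)(2\xi+3\eta)\\
&= 120\,\bigl(12\,\xi^4\eta^5+122\,\xi^5\eta^4\bigr).
\end{align*}
This class has degree $120 \cdot 110=13200$, which is non-zero.
\end{proof}

\end{document}
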